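\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Qch}{\mathsf{Qch}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\AB}{\mbox{AB4$^{\ast}$-$d$}}

\begin{document}

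\title[Deformations of unbounded complexes]{The characteristic morphism and deformations of unbounded complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class $c \in HH^2(\aaa)$ defines a first order deformation of an abelian category $\aaa$, and Lowen (2008) proved that a bounded complex $M$ deforms along it if and only if the characteristic element $\chi(c)_M \in \Ext^2_{\aaa}(M,M)$ vanishes. In this paper we determine how far this extends to the unbounded derived category of a Grothendieck category. It fails in general, already for a six-dimensional algebra and on every projective complex K3 surface, and we find exactly those sets of cohomological degrees on which it remains true. The missing condition is expressed in terms of a Bockstein morphism. Finally we show that $\chi(c)_M$ is the precise obstruction to deforming $M \oplus M[1]$ whenever $c$ extends to second order, whereas for general $c$ its vanishing does not even make $M$ a summand of a deformable object.
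\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, put $R = k[\epsilon]$, and let $\aaa$ be a $k$-linear Grothendieck category. By the work of Lowen and Van den Bergh (\cite{LV05}, \cite{LV06}), a Hochschild class $c \in HH^2(\aaa)$ describes a flat deformation $\aaa_c$ of $\aaa$ over $R$. The characteristic morphism $\chi$, from $HH^{\ast}(\aaa)$ to the graded centre of the derived category, attaches to $c$ an element
$$\chi(c)_M \in \Ext^2_{\aaa}(M,M)$$
for every $M \in D(\aaa)$. The main theorem of \cite{L08} says that a bounded $M$ deforms if and only if $\chi(c)_M = 0$.

For unbounded complexes there are two notions of deformation. A \emph{right deformation} of $M$ is a preimage under
$$\RHom_R(k,-): D(\aaa_c) \lra D(\aaa),$$
which is the functor used in \cite{L05} and \cite{L08}. A \emph{left deformation} is a preimage under $k \otimes^L_R -$, as is customary for modules and sheaves. We define the latter in \S\ref{parleftright} in a way that does not require enough flat objects.

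The known results on the sufficiency of the obstruction assume boundedness on one side. Right deformations are treated on $D^+$ (\cite{L05}, \cite[\S 4.4]{L08}), which is also the setting of the derived deformations of \cite{GLV}. Left deformations are treated for perfect or bounded above complexes (\cite{Li}, \cite{HT}, and the chapter on deformation theory in \cite{Stacks}). De Deken and Lowen \cite{DL} observed that deforming the category of K-injective complexes does not in general produce $D(\aaa_c)$. The closest work is that of Barkan \cite{Ba}. He identifies all modules over a square zero extension of ring spectra with certain pairs, consisting of a module and a null-homotopy of its obstruction. Such a pair carries a Bockstein map, and the pairs that occur are those left orthogonal to all pairs with invertible Bockstein. This description does not decide whether a bad null-homotopy can always be replaced by a good one.

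\begin{question}
For which $M \in D(\aaa)$ does $\chi(c)_M = 0$ imply that $M$ deforms?
\end{question}

Let $S$ be a subset of $\Z$. For a given class of categories, we say that $\chi$ \emph{governs left (right) deformations on $S$} if the following holds for every $\aaa$ in the class, every $c$, and every $M \in D(\aaa)$ with $H^nM = 0$ for $n \notin S$: the object $M$ has a left (right) deformation if and only if $\chi(c)_M = 0$. Recall that $\aaa$ satisfies \AB{} if the derived functors of products vanish above degree $d$. Module categories satisfy this with $d = 0$, and quasi-coherent sheaves on a quasi-compact semi-separated scheme satisfy it for some $d$ (see \cite{Po}). Our main theorem gives the exact range of validity of Lowen's theorem.

\begin{theorem}\label{mainrange}
Let $k$ be any field and let $S \subset \Z$.
\begin{enumerate}
\item For all Grothendieck categories, $\chi$ governs left deformations on $S$ if and only if $S$ contains no half-line $[n,\infty[$.
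\item For Grothendieck categories satisfying \AB{} for some $d$, $\chi$ governs right deformations on $S$ if and only if $S$ contains no half-line $]-\infty,n]$.
\item For all Grothendieck categories, $\chi$ governs right deformations on $S$ if and only if $S$ is bounded below.
\end{enumerate}
\end{theorem}

In particular, the answer is negative on $D(\aaa)$ for both notions. We know of no earlier example of this kind. The failures in (i) and (ii) occur over a six-dimensional algebra, for complexes with one-dimensional cohomology groups (\S\ref{paralg}). They also occur for complexes with coherent cohomology on any projective complex K3 surface, along an ordinary deformation of the surface (\S\ref{parK3}).

The positive parts follow from a criterion for arbitrary $M$. A null-homotopy $h$ of $\chi(c)_M$ determines a Bockstein morphism $\beta_h: M \to M[1]$ in $D(\aaa_c)$, see \S\ref{parbock}.

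\begin{theorem}\label{maincrit}
Let $\aaa$ be a Grothendieck category, $c \in HH^2(\aaa)$ and $M \in D(\aaa)$.
\begin{enumerate}
\item $M$ has a left deformation if and only if $\chi(c)_M$ has a null-homotopy $h$ with
$$\colim\,(H^0M \xrightarrow{\beta_h} H^1M \xrightarrow{\beta_h} H^2M \lra \cdots) = 0.$$
\item Suppose that $D(\aaa) \to D(\aaa_c)$ has a left adjoint, as is the case if $\aaa$ satisfies \AB{} or if $\aaa_c$ has enough flat objects. Then $M$ has a right deformation if and only if $\chi(c)_M$ has a null-homotopy $h$ with
$$\mathrm{holim}\,(\cdots \lra M[-2] \xrightarrow{\beta_h} M[-1] \xrightarrow{\beta_h} M) = 0 \quad \text{in } D(\aaa_c).$$
\end{enumerate}
\end{theorem}

For module categories, (i) is an explicit form of Barkan's condition. The hypothesis in (ii) cannot be dropped (\S\ref{parbad}), and we have no general criterion without it.

One may hope that the characteristic element still suffices up to direct summands. This depends on $c$. We say that $c$ \emph{extends to second order} if $\aaa_c$ extends to a flat deformation over $k[t]/(t^3)$.

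\begin{theorem}\label{mainsummand}
\begin{enumerate}
\item Let $\aaa$ be any Grothendieck category and suppose that $c$ extends to second order. For every $M \in D(\aaa)$, we have $\chi(c)_M = 0$ if and only if $M \oplus M[1]$ has a left deformation, if and only if it has a right deformation.
\item Over every field there are a six-dimensional algebra $A$, a class $c \in HH^2(A)$ and $M, M' \in D(A)$ with $\chi(c)_M = 0$ and $\chi(c)_{M'} = 0$, such that $M$ is not a direct summand of an object with a left deformation, and $M'$ is not a direct summand of an object with a right deformation.
\end{enumerate}
\end{theorem}

Part (i) is in the spirit of the weak liftings of \cite{ADS} and \cite{NOY}. Its proof uses the two-sided cone of Lowen and Van den Bergh \cite{LV15}; our contribution is that this cone is K-flat over $R$ and K-injective without any boundedness.

After the preparations of \S\ref{secflat}, we prove the positive results in \S\ref{secobs} and construct the counterexamples in \S\ref{secex}. We work to first order, except in \S\ref{parhigher}, where the positive part of Theorem \ref{mainrange}(ii) is extended to all small extensions of artinian rings.

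\section{Flat complexes}\label{secflat}

In this section we set up the Bockstein morphism and the two notions of deformation.

\subsection{First order deformations}

Put $\bbb = \aaa_c$. For $X \in \bbb$ we call $X_0 = \ker(\epsilon: X \to X)$ the \emph{reduction} of $X$. The object $X$ is \emph{flat} if
\begin{equation}\label{eqflat}
0 \lra X_0 \lra X \xrightarrow{\ \epsilon\ } X_0 \lra 0
\end{equation}
is exact, in which case $k \otimes_R X \cong X_0$. A \emph{flat complex} is a complex of flat objects.

We use the following facts from \cite{LV05} and \cite{LV06}. The category $\bbb$ is Grothendieck, its injectives are flat, and $\aaa$ is the full subcategory of objects killed by $\epsilon$. Reduction exhibits $\Inj(\bbb)$ as the linear deformation of $\Inj(\aaa)$ defined by $c$, and extending $\bbb$ to second order amounts to extending this linear deformation. Conversely, every $R$-linear Grothendieck category with flat injectives is of the form $\aaa_c$.

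For $X$ flat and $E$ injective, applying $\bbb(-,E)$ to \eqref{eqflat} gives an exact sequence
\begin{equation}\label{eqhom}
0 \lra \aaa(X_0,E_0) \xrightarrow{\ \epsilon\ } \bbb(X,E) \lra \aaa(X_0,E_0) \lra 0.
\end{equation}
We write $\Hom(-,-)$ for Hom complexes and $\partial$ for their differential. If $C$ is a flat complex and $J$ is a complex of injectives, then $\Hom(C,J)$ is thus a flat complex of $R$-modules with reduction $\Hom(C_0,J_0)$.

A complex is called \emph{fibrant} if it is K-injective and has injective terms. Fibrant resolutions exist in every Grothendieck category \cite[Tag 079P]{Stacks}, and right adjoints of exact functors preserve fibrant complexes. The functor $i_{\ast}: D(\aaa) \to D(\bbb)$ has the right adjoint $i^! = \RHom_R(k,-)$, which sends a fibrant complex $J$ to $J_0$. We often omit $i_{\ast}$.

\subsection{Null-homotopies of the characteristic element}

Represent $M \in D(\aaa)$ by a fibrant complex $(I,d)$. Lift $I$ to a graded injective object $\tilde{I}$ of $\bbb$, and lift $d$ to a map $\tilde{d}$ of degree one. Then $\tilde{d}^2 = \epsilon\phi$ for a cocycle $\phi \in \Hom^2(I,I)$. Up to sign, the class of $\phi$ is $\chi(c)_M$; this is proved in \cite[\S 4.4]{L08} for arbitrary complexes of injectives.

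By a \emph{null-homotopy} of $\chi(c)_M$ we mean an $h \in \Hom^1(I,I)$ with $\partial h = \phi$. Equivalently,
$$I_h = (\tilde{I}, \tilde{d} - \epsilon h)$$
is a complex. Every complex of injectives with reduction $I$ is isomorphic to some $I_h$. If $h - h' = \partial s$, then $1 + \epsilon s$ is an isomorphism between $I_h$ and $I_{h'}$. The whole difficulty is that $I_h$ need not be K-injective.

The next lemma is a variant of the crude lifting lemma of \cite{L05}.

\begin{lemma}\label{transfer}
Let $C$ be a flat complex and $f: C_0 \to I$ a quasi-isomorphism. There are a null-homotopy $h$ and a chain map $C \to I_h$ with reduction $f$. In particular $\chi(c)_{C_0} = 0$.
\end{lemma}

\begin{proof}
By \eqref{eqhom} we can lift $f$ to a graded map $\tilde{f}: C \to \tilde{I}$ and write $\tilde{d}\tilde{f} - \tilde{f}d_C = \epsilon\psi$. Computing $\tilde{d}^2\tilde{f}$ gives $\phi f = \partial\psi$. As $I$ is K-injective, $f^{\ast}: \Hom(I,I) \to \Hom(C_0,I)$ is a quasi-isomorphism. Hence $\phi = \partial h$ for some $h$, and after changing $h$ by a cocycle we have $\psi - hf = \partial s$ for some $s$. Then $\tilde{f} - \epsilon s$ is a chain map $C \to I_h$.
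\end{proof}

\subsection{The Bockstein morphism}\label{parbock}

For a flat complex $C$, the sequence \eqref{eqflat} has a connecting morphism
$$\beta = \beta_C: C_0 \lra C_0[1]$$
in $D(\bbb)$, which is natural in $C$. It is invertible if and only if $C$ is acyclic. We put $\beta_h = \beta_{I_h}$. Changing $h$ by a cocycle $g$ changes $H^{\ast}(\beta_h)$ by $-H^{\ast}(g)$. The maps $H^{\ast}(\beta_h)$ therefore form a coset of the image of $\Ext^1_{\aaa}(M,M)$ in $\prod_n \aaa(H^nM,H^{n+1}M)$. By Lemma \ref{transfer}, the $\beta_h$ are exactly the Bocksteins of the flat complexes whose reduction is identified with $M$ in $D(\aaa)$.

\begin{lemma}\label{trunc}
If $\beta: H^nC_0 \to H^{n+1}C_0$ is zero, then $\tau^{\leq n}C$ and $C/\tau^{\leq n}C$ are flat complexes. Their reductions are quasi-isomorphic to $\tau^{\leq n}C_0$ and $\tau^{>n}C_0$.
\end{lemma}

\begin{proof}
By the snake lemma, $\epsilon: Z^nC \to Z^nC_0$ is an epimorphism, so $Z^nC$ is flat with reduction $Z^nC_0$. A quotient of a flat object by a flat subobject is flat, and its reduction is the quotient of the reductions.
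\end{proof}

\subsection{Left and right deformations}\label{parleftright}

Let $F = (\cdots \xrightarrow{\epsilon} R \xrightarrow{\epsilon} R)$ be the free resolution of $k$.

\begin{definition}
Let $M \in D(\aaa)$.
\begin{enumerate}
\item A \emph{left deformation} of $M$ is a flat complex $C$ with $C_0 \cong M$ such that $C \otimes_R F \to C \otimes_R k \cong C_0$ is a quasi-isomorphism.
\item A \emph{right deformation} of $M$ is a fibrant complex $J$ in $\bbb$ with $J_0 \cong M$.
\end{enumerate}
\end{definition}

Thus $M$ has a right deformation if and only if it is in the essential image of $i^!$. Suppose that $\bbb$ has enough flat objects. Then every complex is resolved by a direct limit of bounded above flat complexes \cite{Sp}, and such a limit satisfies the condition in (i). Since $- \otimes_R F$ preserves quasi-isomorphisms, the derived functor $i^{\ast} = k \otimes^L_R -$ exists and is computed by any flat complex satisfying that condition. It is left adjoint to $i_{\ast}$, and $M$ has a left deformation if and only if it is in the essential image of $i^{\ast}$.

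By Lemma \ref{transfer}, either kind of deformation forces $\chi(c)_M = 0$.

\section{Obstruction theory}\label{secobs}

This section contains the proofs of Theorems \ref{maincrit} and \ref{mainsummand}(i), and of the positive parts of Theorem \ref{mainrange}.

\subsection{Left deformations}

\begin{proposition}\label{propleft}
A flat complex $C$ is a left deformation of $C_0$ if and only if $\colim_n (H^nC_0,\beta) = 0$.
\end{proposition}

\begin{proof}
The cone $K$ of $F \to k$ is the union of the subcomplexes $K_m = (R \to \cdots \to R \to k)$ with $m$ copies of $R$. We have $K_m \cong k[m]$ in $D(R)$. The inclusion $K_m \to K_{m+1}$ has cone $R[m+1]$, so it is a nonzero multiple of the class of $0 \to k \to R \to k \to 0$ in $\Ext^1_R(k,k)$.

Since $C$ is flat, $C \otimes_R -$ induces a triangulated functor $D^b(\mathsf{mod}(R)) \to D(\bbb)$, which sends this class to $\pm\beta_C$. Filtered colimits in $\bbb$ are exact, so
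$$H^n(C \otimes_R K) = \colim_m H^n(C \otimes_R K_m) \cong \colim_m (H^{n+m}C_0,\beta). \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{maincrit}(i)]
If $h$ is as stated, then $I_h$ is a left deformation by Proposition \ref{propleft}. Conversely, the Bockstein of a left deformation has zero colimit, and it is some $\beta_h$ by Lemma \ref{transfer}.
\end{proof}

\subsection{A word on products}

If $\bbb$ satisfies \AB, then products in $D(\bbb)$ can be computed termwise on any complexes whose terms are acyclic for the product functor. Moreover, a product of objects of $D^{\leq m}$ lies in $D^{\leq m+d}$. Both facts are instances of \cite[Tag 07K7]{Stacks}, on left exact functors of finite cohomological dimension.

\begin{lemma}\label{lemroos}
If $\aaa$ satisfies \AB, then so does $\bbb$, and $i_{\ast}$ has a left adjoint.
\end{lemma}

\begin{proof}
An injective $E_0$ of $\aaa$ has the injective resolution $E \xrightarrow{\epsilon} E \xrightarrow{\epsilon} \cdots$ in $\bbb$. A product of such resolutions is exact in positive degrees, because a product of injectives is injective, hence flat. So families of injectives of $\aaa$ are acyclic for the product functor of $\bbb$, and the derived products of objects of $\aaa$ are the same in both categories. Every object of $\bbb$ is an extension of two objects of $\aaa$, which gives the first claim.

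It follows that the termwise product of fibrant complexes of $\aaa$ is also their product in $D(\bbb)$. Thus $i_{\ast}$ preserves products as well as sums. The derived $\infty$-categories are presentable \cite[1.3.5.21]{HA}, so $i_{\ast}$ has a left adjoint by the adjoint functor theorem \cite[5.5.2.9]{HTT}.
\end{proof}

The homotopy limit of a tower $\cdots \to X_1 \to X_0$ in $D(\bbb)$ is the fibre of $1 - \mathrm{shift}$ on $\prod_n X_n$. It vanishes if and only if $1 - \mathrm{shift}$ is bijective on $\prod_n D(\bbb)(T,X_n)$ for every $T$. A tower is \emph{pro-zero} if for every $n$ the map $X_{n'} \to X_n$ vanishes for some $n' > n$. In that case the homotopy limit is zero.

\begin{lemma}\label{lemtower}
The homotopy limit of $(X_n)$ vanishes in each of the following cases:
\begin{enumerate}
\item there is an $a$ with $X_n \in D^{\geq n-a}$ for all $n$;
\item $\bbb$ satisfies \AB{} and all the towers $(H^mX_n)_n$ are pro-zero.
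\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) only finitely many factors contribute to $H^m(\prod X_n)$, and the shift is nilpotent on it. In case (ii) we have, naturally in the family,
$$H^m\Big(\prod X_n\Big) \cong H^m\Big(\prod \tau^{[m-d,m]}X_n\Big).$$
A composite of $d+1$ morphisms in $D^{[m-d,m]}$, each zero on cohomology, is zero. So the truncated tower is pro-zero, and $1 - \mathrm{shift}$ is invertible on $H^m(\prod X_n)$.
\end{proof}

\subsection{Right deformations}

\begin{definition}
A flat complex $C$ is \emph{complete} if the tower $(C_0[-n],\beta)_{n \geq 0}$ has zero homotopy limit in $D(\bbb)$.
\end{definition}

Completeness is invariant under chain maps whose reduction is a quasi-isomorphism. By the five lemma, if two among the source, the target and the cone of a chain map of flat complexes are complete, then so is the third. If products are exact, the Milnor sequence shows that $C$ is complete if and only if the tower $(H^{-n}C_0,\beta)_n$ has $\lim = \lim^1 = 0$.

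\begin{proposition}\label{propright}
If $i_{\ast}$ has a left adjoint $i^{\ast}$, then every fibrant complex in $\bbb$ is complete.
\end{proposition}

\begin{proof}
Taking Bocksteins of fibrant resolutions makes the functors $G_n = i_{\ast}i^![-n]$ into a tower of endofunctors of $D(\bbb)$. Fix $T \in D(\bbb)$. The functor $D(\bbb)(T,G_n-)$ is corepresented by $Y_n = i_{\ast}i^{\ast}T[n]$. By the Yoneda lemma there is an endomorphism $\sigma$ of $\bigoplus_n Y_n$ such that, for every $N$, the map $D(\bbb)(\sigma,N)$ is $1 - \mathrm{shift}$ on $\prod_n D(\bbb)(T,G_nN)$.

By Lemma \ref{lemtower}(i), this map is bijective when $N$ is a shift of an injective cogenerator of $\bbb$. Hence $\sigma$ is a quasi-isomorphism, and the map is bijective for all $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maincrit}(ii)]
The two sufficient conditions for the hypothesis were obtained in \S\ref{parleftright} and Lemma \ref{lemroos}. A right deformation is complete by Proposition \ref{propright}, and its Bockstein is some $\beta_h$ by Lemma \ref{transfer}.

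Conversely, let $I_h$ be complete, and let $I_h \to J$ be a fibrant resolution with cone $Z$. Since $J$ is complete, so is $Z$. Since $Z$ is acyclic, its tower consists of isomorphisms and has homotopy limit $Z_0$. Hence $Z_0$ is acyclic, and $I \to J_0$ is a quasi-isomorphism.
\end{proof}

\begin{corollary}\label{corgap}
Suppose that $\chi(c)_M = 0$.
\begin{enumerate}
\item If $\aaa(H^nM,H^{n+1}M) = 0$ for infinitely many $n > 0$, then $M$ has a left deformation.
\item If $\aaa$ satisfies \AB{} and $\aaa(H^nM,H^{n+1}M) = 0$ for infinitely many $n < 0$, then $M$ has a right deformation.
\end{enumerate}
\end{corollary}

\begin{proof}
Every null-homotopy satisfies the relevant condition of Theorem \ref{maincrit}. For (ii), use Lemmas \ref{lemroos} and \ref{lemtower}(ii).
\end{proof}

\subsection{Deformations up to a summand}

Here we need no hypothesis on products.

\begin{theorem}\label{thmcone}
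Suppose that $c$ extends to second order. For every $M \in D(\aaa)$ there is a complex which is both a left and a right deformation of the cone of $\chi(c)_M$.
\end{theorem}

\begin{proof}
Let $\mathfrak{i}$ be a flat $k[t]/(t^3)$-linear category with reduction $\Inj(\bbb)$ modulo $t^2$. A complex $C$ of injectives of $\bbb$ lifts to a graded object over $\mathfrak{i}$ with a map $\hat{d}$ of degree one. Then $\hat{d}^2 = t^2o_C$ for a chain map $o_C: C_0 \to C_0[2]$.

For two such complexes, we claim that the square of the Bockstein of $\Hom(C,C')$ is induced by
\begin{equation}\label{eqsquare}
f \longmapsto o_{C'}f - fo_C.
\end{equation}
Indeed, the lifted Hom modules are free over $k[t]/(t^3)$, and $\hat{\partial}^2f = t^2(o_{C'}f - fo_C)$. So if $\hat{\partial}f = tg$, then $\hat{\partial}g \equiv t(o_{C'}f - fo_C)$ modulo $t^2$, which is the claim. Taking for $C'$ an injective cogenerator, we find that $\beta_C^2$ and $o_C$ induce the same map on $H^{\ast}C_0$, up to sign.

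Now lift a fibrant representative $I$ of $M$ to $(\hat{I},\hat{d})$ over $\mathfrak{i}$, and write $\hat{d}^2 = t\hat{\phi}$. The commutator $[\hat{d},\hat{\phi}]$ is killed by $t$, so it equals $t^2\psi$ for some $\psi$. On $\hat{I} \oplus \hat{I}[-1]$ consider the two-sided cone of \cite{LV15}:
$$\hat{D} = \begin{pmatrix} \hat{d} & \hat{\phi} \\ -t & -\hat{d} \end{pmatrix}, \qquad \hat{D}^2 = t^2\begin{pmatrix} 0 & \psi \\ 0 & 0 \end{pmatrix}.$$
Modulo $t^2$ this is a complex $L$ of injectives of $\bbb$ with $o_L^2 = 0$. Its reduction $L_0$ is the cone of $\phi: I[-2] \to I$. So $L_0$ is fibrant and is a shift of the cone of $\chi(c)_M$. We have $\beta_L^4 = 0$ on cohomology, so $L$ is a left deformation by Proposition \ref{propleft}.

It remains to show that $L$ is K-injective. Let $Z$ be an acyclic complex of injectives. Then $\beta_Z$ is invertible, so $o_Z$ is a quasi-isomorphism. As $L_0$ is fibrant, $f \mapsto fo_Z$ is invertible on $H^{\ast}\Hom(Z_0,L_0)$. It commutes with the nilpotent operator $f \mapsto o_Lf$. By \eqref{eqsquare} the Bockstein of $\Hom(Z,L)$ is invertible, so $\Hom(Z,L)$ is acyclic. Apply this to the cone $Z$ of a fibrant resolution $L \to J$. It follows that $L$ is a retract of $J$ up to homotopy, hence K-injective.
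\end{proof}

\begin{proof}[Proof of Theorem \ref{mainsummand}(i)]
If $\chi(c)_M = 0$, its cone is a shift of $M \oplus M[1]$. Conversely, if $M \oplus M[1]$ deforms, its characteristic element vanishes, and so does that of the summand $M$.
\end{proof}

\subsection{Higher order deformations}\label{parhigher}

In this subsection only, $(\Lambda,\mathfrak{m})$ is a commutative artinian local ring with residue field $k$, and $\Lambda' = \Lambda/\mathfrak{j}$ with $\mathfrak{j} \subset \mathfrak{m}$ and $\mathfrak{m}\mathfrak{j} = 0$. Let $\bbb$ be a flat $\Lambda$-linear Grothendieck category. This means that $\Hom_{\Lambda}(-,E)$ is exact on finite $\Lambda$-modules for every injective $E$. Let $\bbb'$ and $\aaa$ be the subcategories of objects killed by $\mathfrak{j}$ and by $\mathfrak{m}$.

For $M \in D(\bbb')$ with fibrant representative $I$, Lowen \cite[\S\S 3--5]{L05} defines an obstruction $o(M)$. Its vanishing does not depend on $I$, and is equivalent to the existence of a complex $\bar{I}$ of injectives of $\bbb$ with $\Hom_{\Lambda}(\Lambda',\bar{I}) \cong I$.

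\begin{theorem}
Suppose that $\aaa$ satisfies \AB{} and that $H^n\RHom_{\Lambda'}(k,M) = 0$ for infinitely many $n < 0$. Then $M$ is in the essential image of $\RHom_{\Lambda}(\Lambda',-): D(\bbb) \to D(\bbb')$ if and only if $o(M) = 0$.
\end{theorem}

\begin{proof}
Necessity is clear. Let $P_{\bullet}$ be a resolution of $k$ by finite free $\Lambda$-modules, with syzygies $\Omega_0 = k$, $\Omega_1, \dots$. For a complex $C$ of injectives, the sequences $0 \to \Omega_{n+1} \to P_n \to \Omega_n \to 0$ make the objects $\Hom_{\Lambda}(\Omega_n,C)[-n]$ into a tower. Call $C$ complete if its homotopy limit vanishes.

The proof of Lemma \ref{lemroos} applies, using the resolutions $\Hom_{\Lambda}(P_{\bullet},E)$ and the $\mathfrak{m}$-adic filtration. So $\bbb$ satisfies \AB{} and $i_{\ast}: D(\aaa) \to D(\bbb)$ preserves products. On fibrant complexes, $\Hom_{\Lambda}(\Omega_n,-)$ is a finite iterated extension of copies of $i_{\ast}i^!$. It is therefore accessible and preserves products, so it has a left adjoint. The proof of Proposition \ref{propright} now shows that fibrant complexes are complete.

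Suppose that $\bar{I}$ exists. By induction on length, $H^n\Hom_{\Lambda}(Q,\bar{I})$ vanishes for every finite module $Q$ as soon as it vanishes for $Q = k$. So each cohomology tower of $\bar{I}$ has infinitely many zero terms, and $\bar{I}$ is complete by Lemma \ref{lemtower}(ii). The cone $Z$ of a fibrant resolution $\bar{I} \to J$ is then complete, and its tower consists of isomorphisms because $Z$ is acyclic. Hence $\Hom_{\Lambda}(k,Z)$ is acyclic, and by induction on length so is $\Hom_{\Lambda}(\Lambda',Z)$. Thus $M \cong \Hom_{\Lambda}(\Lambda',J)$.
\end{proof}

\section{Counterexamples}\label{secex}

We return to first order deformations, and construct objects for which $\chi(c)_M$ has null-homotopies but none of them is good.

\subsection{Two complexes attached to an object}\label{partwo}

Suppose that $\bbb$ has enough flat objects, and let $N \in \bbb$ be such that $Q = N_0/\epsilon N$ is simple. Put
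$$M^+ = i^!N, \qquad M^- = i^{\ast}N.$$
Their cohomology is that of $N \xrightarrow{\epsilon} N \xrightarrow{\epsilon} \cdots$ and of $\cdots \xrightarrow{\epsilon} N \xrightarrow{\epsilon} N$. So $M^+ \in D^{\geq 0}$ and $M^- \in D^{\leq 0}$, with
$$H^0M^+ = N_0, \qquad H^0M^- = N/\epsilon N, \qquad H^nM^+ = H^{-n}M^- = Q \quad (n \geq 1).$$
By construction $M^+$ has a right deformation and $M^-$ has a left deformation. Hence $\chi(c)$ vanishes on both.

\begin{lemma}\label{lemtwo}
If $M^+$ has a left deformation, then so does $\tau^{\leq n}M^+$ for some $n \geq 1$. If $M^-$ has a right deformation, then $\tau^{>n}M^-$ has a left deformation for some $n \leq -2$.
\end{lemma}

\begin{proof}
Each Bockstein map $Q \to Q$ is zero or invertible. For a left deformation of $M^+$, one of them is zero by Proposition \ref{propleft}. Suppose that for a right deformation $J$ of $M^-$ they were all invertible. Then $J \in D^+(\bbb)$ by the long exact sequence, so $M^- \cong i^!J \in D^+(\aaa)$, which is false. In both cases we conclude by Lemma \ref{trunc} and Proposition \ref{propleft}.
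\end{proof}

\subsection{A six-dimensional algebra}\label{paralg}

Consider the quiver with two vertices $e$ and $f$, an arrow $a = fae$, an arrow $q = eqf$ and a loop $b = fbf$. Let $B$ be its path algebra over $R$ modulo
\begin{equation}\label{eqrel}
qa = \epsilon e, \qquad ba = \epsilon a, \qquad qb = 0, \qquad b^2 = 0.
\end{equation}
The overlaps $qba$, $bba$, $qbb$ and $bbb$ reduce to zero in both ways, because $\epsilon^2 = 0$. By the diamond lemma \cite{Be}, $B$ is free over $R$ with basis $e,f,a,b,q,aq$. So $\bbb = \Mod(B)$ is a flat deformation of $\aaa = \Mod(A)$, where $A = B/\epsilon B$ and modules are left modules.

Let $\mathcal{D} \subset D(A)$ consist of the complexes $M$ for which $fM$ is acyclic. For such an $M$, choose a $k$-linear contraction $s$ of $fM$, so that $\partial s = 1$, and put
$$y_0 = 1, \qquad y_n = qs(bs)^{n-1}a: eM \lra eM \quad (n \geq 1).$$
The map $y_n$ has degree $-n$. It is a cocycle, since $qa$, $ba$, $qb$ and $b^2$ vanish in $A$.

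\begin{lemma}\label{lemops}
The operators $y_n$ on $H^{\ast}(eM)$ are natural in $M \in \mathcal{D}$. If $C$ is a flat complex with $C_0 \in \mathcal{D}$, then on $H^{\ast}(eC_0)$ we have
\begin{equation}\label{eqcomm}
y_n\beta = (-1)^n\beta y_n + y_{n-1} \qquad (n \geq 1).
\end{equation}
\end{lemma}

\begin{proof}
Let $g: M \to M'$ be a chain map, and let $s, s'$ be contractions. The cocycle $s'g - gs$ is a coboundary in $\Hom_k(fM,fM')$. We have
$$y'_ng - gy_n = \sum_{i+j = n-1} q(s'b)^i\,(s'g - gs)\,(bs)^ja,$$
and $q(s'b)^i$ and $(bs)^ja$ are cocycles. So the left hand side is a coboundary. This gives independence of $s$ and naturality.

Now $fC$ is a complex of free $R$-modules with contractible reduction. If $\tilde{s}$ lifts a contraction, then $\partial\tilde{s}$ is an invertible chain map, and $\tilde{s}(\partial\tilde{s})^{-1}$ is an $R$-linear contraction of $fC$. Using it, define $Y_n$ on $eC$ by the same formula as $y_n$. By \eqref{eqrel}, only the rightmost contraction contributes to $\partial Y_n$, and
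$$dY_n - (-1)^nY_nd = (-1)^{n-1}\epsilon Y_{n-1}.$$
Evaluating this on an element $x$ with $dx = \epsilon w$ gives \eqref{eqcomm}.
\end{proof}

Let $v \in H^{\ast}(eC_0)$ be killed by all $y_n$ with $n \geq 1$. By \eqref{eqcomm} and induction on $m$,
\begin{equation}\label{eqvac}
y_n\beta^mv = 0 \quad (n > m), \qquad y_m\beta^mv = v.
\end{equation}

\begin{proposition}\label{propalgleft}
No nonzero $M \in \mathcal{D} \cap D^+(A)$ is a direct summand of an object with a left deformation.
\end{proposition}

\begin{proof}
Suppose that $M$ is a summand of some $i^{\ast}N$. By adjunction, the projection $i^{\ast}N \to M$ factors through the counit $i^{\ast}i_{\ast}M \to M$. So $M$ is a summand of $i^{\ast}i_{\ast}M = C_0$, where $C$ is a left deformation quasi-isomorphic to $i_{\ast}M$. Since $fC$ is acyclic, so is $fC_0 \simeq fC \otimes_R F$.

A nonzero class $v$ of lowest degree in $H^{\ast}(eM) \subset H^{\ast}(eC_0)$ is killed by all $y_n$ with $n \geq 1$. By \eqref{eqvac} we have $\beta^mv \neq 0$ for all $m$. This contradicts Proposition \ref{propleft}.
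\end{proof}

Let $N$ be the simple module at the vertex $e$. Then $Q = N$, and the complexes $M^{\pm}$ of \S\ref{partwo} lie in $\mathcal{D}$.

\begin{corollary}\label{coralg}
The complex $M^+$ has no left deformation and $M^-$ has no right deformation, although $\chi(c)$ vanishes on both.
\end{corollary}

\begin{proof}
Apply Proposition \ref{propalgleft} to $M^+$, and to the truncations of $M^-$ in Lemma \ref{lemtwo}.
\end{proof}

\begin{proposition}\label{propalgright}
Put $M' = M^-$ if $\mathrm{char}(k) = 0$, and $M' = \bigoplus_{j \geq 0} M^+[2p^j]$ if $\mathrm{char}(k) = p > 0$. Then $\chi(c)_{M'} = 0$, but $M'$ is not a direct summand of an object with a right deformation.
\end{proposition}

\begin{proof}
A direct sum of flat complexes is flat, so $\chi(c)_{M'} = 0$ by Lemma \ref{transfer}. Suppose that $M'$ is such a summand. By adjunction it is then a summand of $i^!i_{\ast}M' = J_0$, where $J$ is a fibrant resolution of $i_{\ast}M'$. The complex $fJ = \Hom_B(Bf,J)$ is acyclic, and it is fibrant over $R$ because $Bf$ is free over $R$. So it is contractible, and $J_0 \in \mathcal{D}$.

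Put $H = H^{\ast}(eJ_0)$. By Proposition \ref{propright}, the Bockstein tower of $H$ and its cofinal subtowers have $\lim = \lim^1 = 0$. Put $u = \beta^2$ and $z_n = y_{2n}$. Then \eqref{eqcomm} gives $z_nu = uz_n + z_{n-1}$, whence
\begin{equation}\label{eqhasse}
z_nu^m = \sum_{i=0}^{\min(m,n)} \binom{m}{i}u^{m-i}z_{n-i}.
\end{equation}

Let $\mathrm{char}(k) = 0$ and put $z = z_1$, so that $zu - uz = 1$. We show that $z$ is surjective on $H$. Given a homogeneous $v$, put $x_j = (-1)^{j-1}z^{j-1}v/j!$ for $j \geq 1$. As $\lim^1 = 0$, there are $w_j$ with $w_j - uw_{j+1} = x_j$. The elements $r_j = zw_j + jw_{j+1}$ satisfy
$$r_j - ur_{j+1} = zx_j + (j+1)x_{j+1} = 0,$$
so they vanish because $\lim = 0$. Hence $zuw_1 = w_1 + uzw_1 = w_1 - uw_2 = v$. But $z$ has degree $-2$, so it is not surjective on the bounded above summand $H^{\ast}(eM')$. This is a contradiction.

Let $\mathrm{char}(k) = p$. Choose a nonzero class $v_j$ of degree $-2p^j$ in the $j$-th summand of $H^{\ast}(eM') \subset H$. It is killed by all $y_n$ with $n \geq 1$. Solve
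$$w_j = v_j + u^{p^{j+1}-p^j}w_{j+1} \qquad (j \geq 0),$$
and put $w = uw_0$. For every $j$ we have $w = \sum_{i \leq j}u^{p^i}v_i + u^{p^{j+1}}w_{j+1}$. By \eqref{eqhasse}, $z_{p^j}$ commutes with $u^{p^{j+1}}$. Therefore $(z_{p^j}w_i)_{i > j}$ is an element of the inverse limit, which is zero. Now \eqref{eqvac} gives $z_{p^j}w = v_j$ for all $j$. Consequently the projection of $w$ to $H^0(eM')$ has a nonzero component in every summand, which is impossible in a direct sum.
\end{proof}

\subsection{K3 surfaces}\label{parK3}

Let $Y$ be a projective K3 surface over $k = \mathbb{C}$, with an ample line bundle $L$. The obstruction to extending $L$ along $\kappa \in H^1(Y,T_Y)$ is $\kappa \cup c_1(L) \in H^2(Y,\mathcal{O}_Y)$. By Serre duality there is therefore a first order deformation $\bar{Y}$ of $Y$ to which $L$ does not extend. The category $\bbb = \Qch(\bar{Y})$ is a flat deformation of $\aaa = \Qch(Y)$. It has enough flat objects, since $\bar{Y}$ is quasi-compact and separated.

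\begin{proposition}
There are $M^+ \in D^{\geq 0}(\aaa)$ and $M^- \in D^{\leq 0}(\aaa)$, with coherent cohomology and vanishing characteristic element, such that $M^+$ has no left deformation and $M^-$ has no right deformation.
\end{proposition}

\begin{proof}
Choose a point $y \in Y$ with ideal sheaf $\mathcal{I}_y$, and put $L' = \mathcal{I}_yL$. We look for an extension $0 \to L \to N \to L' \to 0$ on $\bar{Y}$ in which $\epsilon$ induces the inclusion $L' \to L$. By \cite[IV.3.1]{Il}, the obstruction to its existence lies in $\Ext^2_Y(L',L)$. This group is dual to $H^0(Y,\mathcal{I}_y) = 0$, so $N$ exists. We have $N_0 = L$ and $\epsilon N = L'$, so $Q$ is the skyscraper sheaf at $y$.

Take $M^{\pm}$ as in \S\ref{partwo}. The sheaf $Q$ has trivial determinant, so all the truncations in Lemma \ref{lemtwo} are perfect complexes with determinant $L$. A complex whose derived reduction modulo a nilpotent ideal is perfect is itself perfect \cite[Tag 07LU]{Stacks}. Hence a left deformation of one of these truncations would be a perfect complex on $\bar{Y}$. Its determinant would extend $L$, a contradiction.
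\end{proof}

Deformations of K3 surfaces are unobstructed. This example therefore shows that $M \oplus M[1]$ cannot be replaced by $M$ in Theorem \ref{mainsummand}(i).

\subsection{A category with bad products}\label{parbad}

Let $\ccc$ be the category of \emph{chains} of $R$-modules
$$W = (W(0) \xleftarrow{\ \delta\ } W(1) \xleftarrow{\ \delta\ } \cdots), \qquad \delta^2 = 0.$$
We view an $R$-module as a chain in position $0$. For an $R$-module $U$, let $D_n(U)$ be the chain $U \xleftarrow{1} U$ in positions $n$ and $n+1$. We have $\ccc(W,D_n(U)) = \Hom_R(W(n),U)$. So the injectives of $\ccc$ are the summands of the chains $\prod_n D_n(U_n) = \bigoplus_n D_n(U_n)$ with $U_n$ free. Put
$$\Phi W = \Big\{ (w_n) \in \bigoplus_{n \geq 0} W(n) \;\Big|\; \delta w_n = \epsilon w_{n-1} \text{ for } n \geq 1 \Big\} = \colim_l\, \ccc(F^{(l)},W).$$
Here $F^{(l)} = (R \leftarrow \cdots \leftarrow R \leftarrow k)$, with $k$ in position $l$, is a quotient of the chain $F$. The functor $\Phi$ is left exact and commutes with filtered colimits. We have $\Phi D_n(U) = U$, so $\Phi$ takes injectives to free modules.

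Let $\bbb$ be the category of triples $(V,W,\alpha)$, with $V$ an $R$-module, $W \in \ccc$ and $\alpha: V \to \Phi W$. Kernels and colimits are computed componentwise, and $\bbb$ is a Grothendieck category. The objects $(U,0)$ with $U$ free and $(\Phi E,E,1)$ with $E$ injective are injective, and every object embeds in a sum of two of them. Hence the injectives of $\bbb$ are flat, and $\alpha$ is surjective on them. In particular $\bbb = \aaa_c$, where $\aaa$ consists of the objects killed by $\epsilon$.

Let $\Gamma \subset \N$ be an infinite set containing no two consecutive integers. Put
$$X = (0,k), \qquad C = \bigoplus_{m \in \Gamma}(0,R)[m], \qquad M = C_0 = \bigoplus_{m \in \Gamma} X[m].$$

\begin{proposition}\label{propbad}
We have $\chi(c)_M = 0$, and the flat complex $C$ is complete. Nevertheless, $M$ has no right deformation.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{transfer}.

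Suppose that $J = (V,W,\alpha)$ is a right deformation of $M$. The functors sending a triple to $W$ and to $\ker\alpha$ have exact left adjoints, so $W$ and $\ker\alpha$ are fibrant. Consider the exact sequence of flat complexes of $R$-modules
$$0 \lra \ker\alpha \lra V \lra \Phi W \lra 0.$$
The complex $\ker\alpha$ is complete by Proposition \ref{propright} for $\Mod(R)$, and $V$ is complete because $V_0$ is acyclic. Hence $\Phi W$ is complete.

The chain $R$ has the injective resolution $D_{\bullet}(R) = (D_0(R) \to D_1(R) \to \cdots)$. The complex $G = \bigoplus_{m \in \Gamma} D_{\bullet}(R)[m]$ equals the corresponding product, so it is fibrant. Both $G_0$ and $W_0$ are fibrant representatives of $\bigoplus_{m \in \Gamma} k[m]$ in the category of chains of vector spaces. In that category $k$ is projective, so $\Ext^1(G_0,G_0) = 0$ by the choice of $\Gamma$. Thus $G$ is, up to isomorphism, the only complex of injectives with reduction $G_0$. By Lemma \ref{transfer} there is a chain map $W \to G$ whose reduction is a homotopy equivalence. Applying $\Phi$, we find that
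$$\Phi G = \bigoplus_{m \in \Gamma}(R \xrightarrow{\epsilon} R \xrightarrow{\epsilon} \cdots)[m]$$
is complete. But its Bockstein tower consists of the inclusions between the spaces $\bigoplus_{m \in \Gamma,\, m \geq n} k$, and has $\lim^1 = \prod_{\Gamma}k/\bigoplus_{\Gamma}k \neq 0$. This is a contradiction.

Finally we show that $C$ is complete. Each $(0,R)[m]$ is complete by Lemma \ref{lemtower}(i), so it suffices to prove that $M \to \prod_m X[m]$ is an isomorphism in $D(\bbb)$. Let $U$ be an injective resolution of the $R$-module $k$. The total complex $E$ of $D_{\bullet}(U)$ is an injective resolution of $k$ in $\ccc$, and $\ccc(W',E) = \Hom_R(W',U)$ for every chain $W'$, viewed on the right as a complex. The object $X$ is the fibre of the map of fibrant complexes $(\Phi E,E) \to (\Phi E,0)$. With $P = \prod_m E[m]$, the product $\prod_m X[m]$ is therefore the fibre of
$$(\Phi P,P) \lra \Big(\prod_m \Phi E[m],\,0\Big).$$
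Its second component is $P \simeq \bigoplus_m k[m]$. Its first component is the fibre of
$$\colim_l \prod_m \ccc(F^{(l)},E)[m] \lra \prod_m \colim_l\, \ccc(F^{(l)},E)[m].$$
The maps $F^{(l+1)} \to F^{(l)}$ are quasi-isomorphisms of complexes of $R$-modules, so all transition maps are quasi-isomorphisms. Hence this fibre is acyclic.
\end{proof}

In particular, Theorem \ref{maincrit}(ii) is false without its hypothesis.

\subsection{The range of the characteristic morphism}

\begin{proof}[Proof of Theorem \ref{mainrange}]
A deformation of either kind forces $\chi(c)_M = 0$. If $S$ contains no half-line of the relevant type, the converse in (i) and (ii) follows from Corollary \ref{corgap}. If $S$ contains one, a shift of $M^+$, respectively of $M^-$, from Corollary \ref{coralg} is a counterexample.

In (iii), suppose that $S$ is bounded below. Then $I$ can be chosen bounded below, and every $I_h$ is fibrant; this is Lowen's argument. If $S$ is not bounded below, choose $\Gamma$ with $-\Gamma \subset S$ and apply Proposition \ref{propbad}.
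\end{proof}

\begin{proof}[Proof of Theorem \ref{mainsummand}(ii)]
Take the algebra of \S\ref{paralg}, with $M = M^+$ and with $M'$ as in Proposition \ref{propalgright}, and apply Propositions \ref{propalgleft} and \ref{propalgright}.
\end{proof}

\end{document}
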